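\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\bP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Secure connectivity is governed by the weakest cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study networks with a Poisson number of nodes, of mean $n$, in which the nodes carry independent random labels and the probability of a link is an \emph{arbitrary} function of two labels. This class contains the Eschenauer-Gligor scheme under the on/off channel, the disk model and fading, as well as independent node failures on any graph. Let $\varphi$ be the probability that the weakest single cut of the label space separates the network. We prove that the network is disconnected with probability at least $\varphi$ and at most $n\varphi^{1/2-o(1)}$. Thus $\varphi\le n^{-c}$ with $c>2$ ensures connectivity in every such model, and the constant $2$ is optimal. This extends a classical criterion of Lomonosov and Polesskii from independent links to links that are dependent through their endpoints. For networks without bottlenecks we show that $c>1$ suffices. As an application, we find the sharp worst-case threshold of the Eschenauer-Gligor scheme over Poisson deployments of given node connectivity.
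\end{abstract}

\section{Introduction}

\subsection{Sensor networks and secure connectivity}

In the key predistribution scheme of Eschenauer and Gligor \cite{EG}, called the EG scheme below, every sensor stores a random ring of $K$ keys out of a pool of $P$. A secure link needs both a working wireless channel and a common key. Long rings cost memory and expose more keys when a sensor is captured. The designer therefore wants the shortest rings that keep the network connected.

The main difficulty is dependence: all links at a sensor depend on the same ring and the same position. The usual models do, however, have a common form. Each node receives an independent \emph{label}, such as a position together with a ring, and the links are independent given the labels. We ask whether one criterion for connectivity holds for all models of this form.

\subsection{Relevant work}

Let $\beta$ be the probability that two rings intersect. Ya\u{g}an \cite{Yagan} considered channels that are on independently with probability $\alpha$. For pools of at least linear size he showed that, with $\alpha\beta\sim c\log n/n$, the threshold for connectivity is $c=1$. He conjectured an analogous law for the disk model. Further progress has come one model at a time. Krishnan, Ganesh and Manjunath \cite{KGM} located the disk model threshold up to a constant factor. Zhao, Ya\u{g}an and Gligor \cite{ZYG} obtained zero-one laws under conditions on $K$ and $P$. Penrose \cite{Penrose} treated geometric graphs with independently deleted edges. General link functions have been studied when the function is fixed, or fixed up to a scalar factor \cite{DF,GKP}. This excludes both a shrinking transmission range and a growing key pool.

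For \emph{independent} links a universal criterion has long been known. By a theorem of Lomonosov and Polesskii \cite{LP} (see also Karger \cite{Karger}), if each cut of an $n$-node network fails with probability at most $\varphi$, then the network is disconnected with probability at most $n^2\varphi$. A ring network shows that the resulting threshold $\varphi\approx n^{-2}$ is optimal.

Less is known when the randomness sits at the nodes, since a graph can have exponentially many minimum node cuts. The closest result we know is due to Censor-Hillel et al.\ \cite{CGGHK}, with a new proof and extensions by Christoph, Hunter and Sudakov \cite{CHS}. If the nodes of a $\kappa$-connected $M$-node graph survive independently with probability $p$, and $\kappa p^2\ge C\log M$ for a large constant $C$, then the survivors are connected with high probability. This does not reach label models. Discretizing a label space into $M$ points gives $p\approx n/M$, so that $\kappa p^2\to0$ as $M\to\infty$.

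\subsection{Contributions}

We show that the threshold $\varphi\approx n^{-2}$ remains valid for all label models, once cuts are taken in the label space. No geometry, symmetry or regularity is assumed, and the link function may depend on $n$ in any way. Proving connectivity is thereby reduced to estimating one fixed cut at a time. We carry this out for the EG scheme on an arbitrary $\kappa$-connected deployment, where the worst-case threshold turns out to be $\kappa\beta\sim2\log n$. Being a worst-case statement, this does not yield the constant $1$ conjectured in \cite{Yagan} for the disk model.

The proof uses three known ideas. We extract an expanding set by minimality with respect to a concave function, as Koml\'os and Szemer\'edi do \cite{KS}. We view a random subsample both as a thinning and as a first round of sprinkling; see \cite{CHS} for this technique and its history. Our Lemma \ref{lem:split} is a conditional correlation inequality of the type found by van den Berg, H\"aggstr\"om and Kahn \cite{BHK}. The main new step is to apply the minimality argument to exact cut \emph{probabilities}. This avoids any loss of a constant factor in the exponent.

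\subsection{Notation and convention}

Logarithms are natural, and $|S|$ is the cardinality of $S$. We write whp for ``with probability tending to $1$ as $n\to\infty$''. An $\epsilon$-random subset contains each element independently with probability $\epsilon$. The graph without nodes counts as disconnected, and $\kappa$-connectivity refers to node connectivity.

\subsection{Structure of the paper}

Section \ref{sec:model} defines the model and Section \ref{sec:results} states the results. Section \ref{sec:prelim} contains four lemmas. Section \ref{sec:outline} derives the general bounds from two propositions, which are proved in Sections \ref{sec:exist}--\ref{sec:capture}. Section \ref{sec:keys} deals with the EG scheme.

\section{The model}\label{sec:model}

Let $n\ge1$. The number of nodes is Poisson with mean $n$, and the nodes have i.i.d.\ labels in a standard probability space. Appending an independent uniform mark if necessary, we take the labels to be uniform on $[0,1]$. A \emph{kernel} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Given the labels, nodes labelled $x$ and $y$ are adjacent with probability $W(x,y)$, independently over pairs. Call the resulting graph $\mathbb{G}(n;W)$, and put
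\[
u=\bP{\mathbb{G}(n;W)\text{ is disconnected}}.
\]

For a measurable set $A$ of labels, let $E(A)$ be the event that no edge joins a node labelled in $A$ to a node labelled outside $A$. We say that $A$ \emph{separates} if $E(A)$ occurs and nodes of both kinds are present. The \emph{weakest cut probability} is
\[
\varphi=\max\Big\{e^{-n},\ \sup_A\bP{A\text{ separates}}\Big\},
\qquad\text{and we set}\quad\Lambda=\log(1/\varphi).
\]
Here $e^{-n}$ is the probability of having no nodes. Clearly $\varphi\le u$.

In the EG scheme a label consists of a position $z$ and an independent uniform $K$-subset $R$ of $\{1,\dots,P\}$. The channel is an arbitrary kernel $\alpha(z,z')$ on positions, and $\mathbb{G}(n;\alpha)$ is the \emph{communication graph}. The on/off channel has constant $\alpha$, and the disk model has $\alpha(z,z')=\mathbf 1[\|z-z'\|<\rho]$. An edge of the communication graph is \emph{secure} if the rings at its ends intersect, which has probability
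\[
\beta=1-\binom{P-K}{K}\Big/\binom PK .
\]
The secure edges form the \emph{secure graph}, whose kernel is $\alpha(z,z')\mathbf 1[R\cap R'\ne\emptyset]$.

\section{Main results}\label{sec:results}

\subsection{Arbitrary networks}

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a constant $C$ such that, for all $n\ge1$ and all kernels $W$,
\[
\varphi\le u\le Cn\,\varphi^{1/2-\delta}.
\]
In particular, if kernels $W_n$ satisfy $\varphi\le n^{-c}$ for some $c>2$, then $\mathbb{G}(n;W_n)$ is connected whp.
\end{theorem}

For every $c<2$, Section \ref{sec:sharp} gives kernels with $\varphi\le n^{-c+o(1)}$ and $u\to1$. Hence neither the constant $2$ nor the exponent $1/2$ can be improved.

The theorem covers node failures on any graph. In that setting a vertex set $A$ separates if there are survivors both inside and outside $A$, with no edge between the two groups.

\begin{corollary}
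Let the vertices $v$ of a finite graph survive independently with probabilities $p_v=1-e^{-\mu_v}$, where $n=\sum_v\mu_v\ge1$. Define $\varphi$ using vertex sets $A$. Then the survivors induce a disconnected graph with probability between $\varphi$ and $Cn\varphi^{1/2-\delta}$.
\end{corollary}

\begin{IEEEproof}
Give $v$ an interval of labels of length $\mu_v/n$. Let $W=1$ for equal or adjacent intervals, and $W=0$ otherwise. Suppose a set of labels contains a fraction $a_v$ of the interval of $v$. As a function of one $a_v$, its probability of separating has the form
\[
c_0+c_1\big(e^{-(1-a_v)\mu_v}-e^{-\mu_v}\big)+c_2\big(e^{-a_v\mu_v}-e^{-\mu_v}\big),\qquad c_0,c_1,c_2\ge0 .
\]
This is convex, so the supremum is attained at a union of intervals.
\end{IEEEproof}

\subsection{Networks without bottlenecks}

Under a weak expansion condition the constant $2$ drops to $1$, the value familiar from Erd\H{o}s-R\'enyi graphs and from \cite{Yagan}.

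\begin{theorem}\label{thm:expand}
For every $\delta>0$ and integer $r\ge1$ there is a constant $C$ with the following property. If
\begin{equation}\label{eq:expand}
\bP{E(A)}\le\exp(-nx/\Lambda^{r})\quad\text{for every set $A$ of measure $x\le1/2$},
\end{equation}
then $u\le Cn\,\varphi^{1-\delta}$.
\end{theorem}

\subsection{The EG scheme on an arbitrary deployment}

\begin{theorem}\label{thm:keys}
Consider channels $\alpha_n$ and parameters $K_n\ge2$ and $P_n$ with $\beta_n\to0$. Suppose that the communication graph is $\kappa_n$-connected with probability at least $1-n^{-3}$ for large $n$, and that
\[
\kappa_n\beta_n\sim c\log n .
\]
If $c>2$, then the secure graph is connected whp. For each $0<c<2$ there are channels and parameters satisfying these assumptions for which it is disconnected whp.
\end{theorem}

The pool may be very small here: for bounded $K_n$, the condition $\beta_n\to0$ only asks that $P_n\to\infty$.

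\section{Preliminaries}\label{sec:prelim}

Through Section \ref{sec:capture} we fix $0<\epsilon\le1/30$. Constants $C$ depend only on $\epsilon$ and, where it appears, on $r$. We assume that $\Lambda$ exceeds a large constant of this kind, since Theorems \ref{thm:main} and \ref{thm:expand} are trivial for bounded $\Lambda$. Put $\lambda=\Lambda-7$.

We first pass to a finite model. Let $H$ be a finite graph on a vertex set $V$, and let $\mu>0$. The \emph{mass} of $A\subseteq V$ is $m(A)=\mu|A|$, and $N(v)$ is the neighborhood of $v$. Under $\PP_t$ the set $\eta$ of \emph{open} vertices is a $(1-e^{-t\mu})$-random subset of $V$. We write $\PP=\PP_1$ and $p=1-e^{-\mu}$. The events $E(A)$ and ``$A$ separates'' now refer to the induced graph $H[\eta]$.

\begin{lemma}\label{lem:finite}
There are $H$ and $\mu\le\epsilon$, with $m(V)\le n$, such that:
\begin{itemize}
\item[(a)] $\bP{A\text{ separates}}\le e^{-\lambda}$ for all $A\subseteq V$, and $m(N(v))\ge\lambda$ for all $v\in V$;
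\item[(b)] $u\le\bP{H[\eta]\text{ is disconnected}}+7\varphi$;
\item[(c)] if (\ref{eq:expand}) holds, then $\bP{E(A)}\le6\exp\big(-\min\{m(A),m(V\setminus A)\}/\Lambda^r\big)$ for all $A\subseteq V$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
We use two standard facts \cite[Ch.~10--11]{Lovasz}. First, there are graphs on $M\to\infty$ vertices whose step kernels $W_M$, after measure-preserving rearrangement, satisfy $\|W_M-W\|_\square\to0$. Second, for a simple graph $F$ and functions $0\le g_i\le1$, replacing $W$ by $W_M$ changes $\int\prod_{ij\in F}W(x_i,x_j)\prod_ig_i(x_i)$ by at most $\|W_M-W\|_\square$ per edge of $F$. Condition on the number of nodes and expand. It follows that the probabilities of disconnection, of $E(A)$ and of separation by $A$ converge, uniformly in $A$.

Two labels fall in the same step with probability at most $n^2/M$. Apart from this event, $\mathbb{G}(n;W_M)$ is the finite model with $\mu=n/M$. Take $M$ so large that $\mu\le\epsilon$ and all errors are at most $e^{-n}$. Call the resulting graph $H_0$. In $H_0$ every set separates with probability at most $2\varphi$.

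Let $L=\{v:m(N(v))<\Lambda-6\}$, and take $A\subseteq L$ with $m(A)\le1$. For $v\in A$, consider the event that $v$ is the only open vertex of $A\cup N(v)$ and some other vertex is open. These events are disjoint and each implies that $A$ separates. Since $\Lambda\le n$, the complement of $A\cup N(v)$ has mass at least $5$. Therefore
\begin{equation}\label{eq:low}
\sum_{v\in A}p\,e^{-m(N(v)\setminus A)}\le\frac{2e\varphi}{1-e^{-5}}\le6\varphi .
\end{equation}
If $m(L)>1$, we may choose $m(A)\ge1/2$. The left side is then at least $e^6\varphi/4$, a contradiction. So $m(L)\le1$. By (\ref{eq:low}) with $A=L$, every open vertex of $L$ has an open neighbor outside $L$, except with probability $6\varphi$.

Put $H=H_0-L$; then (b) holds. Deleting $L$ amounts to conditioning on $L$ being closed, which multiplies probabilities by at most $e$. This gives (a). It also gives (c), because $\bP{E(A)}\ge e^{-n}$ in the original model, so that passing to $H_0$ at most doubles this probability.
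\end{IEEEproof}

From now on we work in this finite model. A set is \emph{heavy} if its mass is at least $\lambda$. A set $Q\subseteq V$ is an \emph{anchor} for a pair $(X,Y)$ of disjoint sets if each of $X$ and $Y$ is heavy or meets $Q$.

\begin{lemma}\label{lem:anchor}
If $Q$ is an anchor for $(A,V\setminus A)$, then $\bP{E(A)\mid Q\subseteq\eta}\le3e^{-\lambda}$.
\end{lemma}

\begin{IEEEproof}
The conditional law is that of $\eta\cup Q$. Suppose $E(A)$ holds for $\eta\cup Q$. Then $A$ separates for $\eta$, or $\eta$ misses $A$, or $\eta$ misses $V\setminus A$. In the second case $\eta$ misses a fixed heavy set: either $A$ itself, or $N(x)$ for a fixed $x\in Q\cap A$. The third case is symmetric. Each case has probability at most $e^{-\lambda}$.
\end{IEEEproof}

For $\xi\subseteq V$, a \emph{bridge} in $\xi$ between disjoint sets $X$ and $Y$ is a path of $H[\xi]$ from $X$ to $Y$ with one or two edges. Let $D(X,Y)$ be the event that $\eta$ contains no such bridge. Both $D(X,Y)$ and $E(A)$ are decreasing events, and $D(A,V\setminus A)=E(A)$.

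\begin{lemma}\label{lem:thin}
For $0<t\le1$, $\tau>0$ and $Q\subseteq V$,
\[
\PP_{t\tau}[D(X,Y)\mid Q\subseteq\eta]\le\PP_\tau[D(X,Y)\mid Q\subseteq\eta]^{t^3}.
\]
\end{lemma}

\begin{IEEEproof}
Fix the configuration on two of the three sets $X$, $Y$ and $V\setminus(X\cup Y)$. Then $D(X,Y)$ is either impossible or says that a certain subset of the third set is closed. Multiplying the parameter $\tau$ by $t$ on the third set raises this conditional probability to the power $t$. By Jensen's inequality, the new unconditional probability is at most the $t$-th power of the old one. Apply this to each of the three sets in turn.
\end{IEEEproof}

The square in the next lemma is the source of the exponent $1/2$.

\begin{lemma}\label{lem:split}
Under any product measure $\PP^*$ on subsets of $V$, and for disjoint $X$ and $Y$,
\[
\PP^*[D(X,Y)]^2\;\PP^*[E(X\cup Y)]\le\PP^*[E(X)]\;\PP^*[E(Y)].
\]
\end{lemma}

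\begin{IEEEproof}
We use the four functions theorem \cite{AD}: if nonnegative functions on a finite distributive lattice satisfy $f_1(x)f_2(x')\le f_3(x\vee x')f_4(x\wedge x')$ for all $x,x'$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Our lattice consists of the pairs $(I,J)$ with $I\subseteq X$ and $J\subseteq Y$. The join is $(I\cup I',J\cap J')$ and the meet is $(I\cap I',J\cup J')$.

Let $\partial I$ be the set of neighbors of $I$ outside $X\cup Y$, and let $q(S)=\PP^*[S\cap\eta=\emptyset]$. Put $h(I,J)=\PP^*[\eta\cap X=I,\ \eta\cap Y=J]$ if no edge joins $I$ to $J$, and $h(I,J)=0$ otherwise. Define
\[
f_1=h\,q(\partial I\cap\partial J),\quad f_2=h\,q(\partial I\cup\partial J),\quad
f_3=h\,q(\partial J),\quad f_4=h\,q(\partial I).
\]
The factor $h$ satisfies the required inequality, since the measure is a product and edge-free pairs form a sublattice. The factors $q$ satisfy it because
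\[
\mathbf 1_{\partial(J\cap J')}+\mathbf 1_{\partial(I\cap I')}\le\mathbf 1_{\partial I\cap\partial J}+\mathbf 1_{\partial I'\cup\partial J'} .
\]
Summing, with $D=D(X,Y)$, we obtain
\[
\PP^*[D]\;\PP^*[D\cap E(X\cup Y)]\le\PP^*[E(Y)]\;\PP^*[E(X)].
\]
Finally, Harris's inequality gives $\PP^*[D\cap E(X\cup Y)]\ge\PP^*[D]\,\PP^*[E(X\cup Y)]$.
\end{IEEEproof}

\section{A proof of Theorems \ref{thm:main} and \ref{thm:expand}}\label{sec:outline}

We repeatedly find a part of $V$ that is very unlikely to fall apart, and contract it. The state of this procedure is a partition of $V$ into \emph{cells}. Each cell is either a single vertex or a heavy set, called a \emph{block}. The \emph{weight} $w(B)$ of a union of cells $B$ is the number of its blocks plus the mass of its singleton cells. Note that $w(B)\le m(B)$.

A union of cells $B$ is \emph{$(a,\theta)$-solid} if, for every partition of $B$ into nonempty unions of cells $X,Y$ and every anchor $Q$ for $(X,Y)$,
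\begin{equation}\label{eq:solid}
\PP_{1-3\epsilon}[D(X,Y)\mid Q\subseteq\eta]\le\exp\big(-a-\theta\min\{w(X),w(Y)\}\big).
\end{equation}

\begin{proposition}\label{prop:exist}
Suppose $\lambda\ge1+\log n$. For every partition into cells there is a $\big((\frac12-7\epsilon)\lambda,\lambda^{-3}\big)$-solid set $B$ with either $B=V$ or $w(B)>2\lambda$.
\end{proposition}

Fix a union of cells $B$. The \emph{units} of a configuration $\xi\subseteq V$ are all the blocks in $B$, together with the singleton cells $\{v\}\subseteq B$ with $v\in\xi$. Let $\Gamma_B(\xi)$ be the graph on these units in which two units are adjacent if $\xi$ contains a bridge between them.

\begin{proposition}\label{prop:solid}
Let $r\ge1$ be an integer and $0\le a\le\lambda$. If $B$ is $(a,\lambda^{-r})$-solid, then
\[
\bP{\Gamma_B(\eta)\text{ has at least two components}}\le w(B)\,e^{-a+C\sqrt\lambda}.
\]
\end{proposition}

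\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
We may assume $n\varphi^{1/2}\le1$. Then $\Lambda\ge2\log n$, and so $\lambda\ge1+\log n$. Start with the partition into singletons and apply Proposition \ref{prop:exist}. If $B\ne V$, merge the cells of $B$ into one block and repeat. Each merger lowers $w(V)$ by $w(B)-1\ge w(B)/2$. We thus obtain a deterministic sequence $B_1,\dots,B_k=V$ whose weights, each taken when the set is chosen, sum to at most $3n$.

Suppose that no $\Gamma_{B_j}(\eta)$ has two or more components. By induction on $j$, the open vertices of $B_j$ lie in one component of $H[\eta]$. So $H[\eta]$ is connected unless $\eta$ is empty. Proposition \ref{prop:solid} and Lemma \ref{lem:finite}(b) give
\[
u\le7\varphi+e^{-\lambda}+3n\exp\big(-(\tfrac12-7\epsilon)\lambda+C\sqrt\lambda\big).
\]
Take $\epsilon\le\delta/8$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:expand}]
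Use the partition into singletons, so that $w=m$. Let $Q$ be an anchor for a partition $(X,Y)$ of $V$. A weighted geometric mean of the bounds in Lemmas \ref{lem:anchor} and \ref{lem:finite}(c) gives
\[
\bP{D(X,Y)\mid Q\subseteq\eta}\le6\exp\big(-(1-\epsilon)\lambda-\epsilon\Lambda^{-r}\min\{w(X),w(Y)\}\big).
\]
By Lemma \ref{lem:thin}, $V$ is $((1-11\epsilon)\lambda,\lambda^{-r-1})$-solid. Apply Proposition \ref{prop:solid} and Lemma \ref{lem:finite}(b) as above, with $\epsilon\le\delta/12$.
\end{IEEEproof}

\section{A proof of Proposition \ref{prop:exist}}\label{sec:exist}

If $w(V)\le3\lambda$, then $B=V$ works by Lemmas \ref{lem:anchor} and \ref{lem:thin}. So assume $w(V)>3\lambda$. Define
\[
\psi(x)=\lambda-5+\lambda^{-2}x\log(en/x),\qquad0<x\le n .
\]
This function is increasing. Since $\lambda\ge1+\log n$, we have $\psi'(x)\le1/\lambda$ for $x\ge1$, and
\begin{equation}\label{eq:small}
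\psi(x)\le\lambda-2<\lambda-\log3\qquad\text{for }x\le3\lambda .
\end{equation}
Also $x\log\frac{x+y}x+y\log\frac{x+y}y\ge(2\log2)\min\{x,y\}$, whence
\begin{equation}\label{eq:gap}
\psi(x)+\psi(y)-\psi(x+y)\ge\lambda-5+\lambda^{-2}\min\{x,y\}.
\end{equation}

Let $\PP^A$ be the product measure that agrees with $\PP_{1+\epsilon}$ on $A$ and with $\PP$ outside $A$. The slightly higher density on $A$ is needed in Step 2. Call a heavy union of cells $A$ a \emph{candidate} if
\[
\PP^A[E(A)]\ge e^{-\psi(w(A))}.
\]
The set $V$ is a candidate. Let $B$ be a candidate that is minimal under inclusion.

\emph{Step 1: $w(B)>2\lambda$.} Otherwise $V\setminus B$ is heavy. Lemma \ref{lem:anchor} then gives $\PP^B[E(B)]\le3e^{-\lambda}$, which contradicts (\ref{eq:small}).

\emph{Step 2: for every singleton cell $\{y\}\subseteq B$,}
\begin{equation}\label{eq:pin}
\PP^B[E(B)\mid y\in\eta]\ge\frac\epsilon2\,\PP^B[E(B)].
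\end{equation}
Write $z=\PP^B[E(B)]$, and let $z_0$ and $z_1$ be the conditional probabilities given that $y$ is closed and open, respectively. The set $B'=B\setminus\{y\}$ is heavy by Step 1, and it is not a candidate. Therefore
\[
e^{-\mu}z_0\le\PP^{B'}[E(B')]\le e^{-\psi(w(B)-\mu)}\le e^{\mu/\lambda}z .
\]
It follows that
\[
z\le e^{-(1+\epsilon)\mu}z_0+(1+\epsilon)\mu z_1\le e^{-(\epsilon-1/\lambda)\mu}z+(1+\epsilon)\mu z_1 .
\]
Rearranging gives (\ref{eq:pin}) for $\lambda\ge10/\epsilon$.

\emph{Step 3: $B$ is solid.} Let $X,Y,Q$ be as in (\ref{eq:solid}). By Step 1 we may assume that $Y$ is heavy. If $X$ is also heavy, put $\PP^*=\PP^B$. Otherwise $X$ consists of singleton cells and contains some $y\in Q$, and we put $\PP^*=\PP^B[\,\cdot\mid y\in\eta]$. In both cases (\ref{eq:pin}) and the choice of $B$ give
\[
\PP^*[E(B)]\ge\tfrac\epsilon2\,e^{-\psi(w(B))}.
\]
The set $Y$ is not a candidate, and $\PP^*$ stochastically dominates $\PP^Y$. Hence $\PP^*[E(Y)]\le e^{-\psi(w(Y))}$. In the same way $\PP^*[E(X)]\le e^{-\psi(w(X))}$ if $X$ is heavy. If $X$ is not heavy, this bound follows from Lemma \ref{lem:anchor} with anchor $\{y\}$ and from (\ref{eq:small}).

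Lemma \ref{lem:split} and (\ref{eq:gap}) now yield
\[
\PP^*[D(X,Y)]^2\le\frac2\epsilon\exp\big(-\lambda+5-\lambda^{-2}\min\{w(X),w(Y)\}\big).
\]
By monotonicity, $\PP_{1+\epsilon}[D(X,Y)\mid Q\subseteq\eta]\le\PP^*[D(X,Y)]$. Apply Lemma \ref{lem:thin} with $t=(1-3\epsilon)/(1+\epsilon)$, for which $t^3\ge1-12\epsilon$. For large $\lambda$ this gives (\ref{eq:solid}) with $a=(\frac12-7\epsilon)\lambda$ and $\theta=\lambda^{-3}$. \hfill$\blacksquare$

\section{A proof of Proposition \ref{prop:solid}}\label{sec:solid}

Write $\Gamma=\Gamma_B$ and $\theta=\lambda^{-r}$. There are too many partitions of $B$ for a union bound. We show instead that a small random sample of the open vertices has a good chance of identifying the partition that occurs.

For $Z\subseteq V$ and a component $\mathcal K$ of $\Gamma(Z)$, define the \emph{hull} of $\mathcal K$ as follows. It is the union of the units of $\mathcal K$ and of all singleton cells $\{v\}\subseteq B$ that have a bridge in $Z\cup\{v\}$ to a unit of $\mathcal K$. The hull depends only on $Z$ and $\mathcal K$.

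Let $Z\subseteq\xi$, and let $\mathcal C$ be a component of $\Gamma(\xi)$. A unit of $\mathcal C$ is \emph{active} if it is also a unit of $Z$. We say that $Z$ \emph{captures} $\mathcal C$ if
\begin{itemize}
\item[(i)] each inactive unit $\{v\}$ of $\mathcal C$ has a bridge in $Z\cup\{v\}$ to an active unit, and
\item[(ii)] the active units form one component of $\Gamma(Z)$.
\end{itemize}
The hull of that component then contains all units of $\mathcal C$ and no other unit of $\xi$. Capturing is preserved when $Z$ grows inside $\xi$.

\begin{lemma}\label{lem:capture}
Let $1\le k\le\lambda^{r+1}$ and $d\ge\sqrt\lambda$. Let $\mathcal C$ be one of at least two components of $\Gamma(\xi)$. Suppose there is no $T\subseteq\xi$ with $|T|\le d$ for which $\Gamma(\xi\setminus T)$ has at least two components, one of them with fewer than $k$ units. Then an $\epsilon$-random subset of $\xi$ captures $\mathcal C$ with probability at least $(\epsilon/2)^{7|\mathcal C|/k}$.
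\end{lemma}

This lemma is proved in Section \ref{sec:capture}.

\subsection{Partitions identified by a sample}

Independently mark each open vertex as \emph{sampled} with probability $\epsilon$, as \emph{erased} with probability $\epsilon$, and as neither otherwise. Let $Z$ be the set of sampled vertices, and let $\zeta$ be the set of open vertices that are not erased. Given $Z$, the other vertices are independent. Each is open with probability at most $\mu$, and lies in $\zeta$ with probability at least $(1-2\epsilon)p\ge1-e^{-(1-3\epsilon)\mu}$.

Consider a component of $\Gamma(Z)$ with hull $X$, and put $Y=B\setminus X$. Call the component a \emph{witness} if $Y$ contains a unit of $Z$ and $\zeta$ contains no bridge between $X$ and $Y$. The first condition makes $Z$ an anchor for $(X,Y)$, so (\ref{eq:solid}) applies conditionally on $Z$. The expected number of components of $\Gamma(Z)$ is at most $w(B)$. Thus
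\begin{equation}\label{eq:wit}
\bP{\text{there is a witness}}\le w(B)e^{-a}.
\end{equation}

A witness is an \emph{$s$-witness} if each of $X$ and $Y$ contains at least $s/2$ units of $\eta$ that are not sampled singletons. If $w(X)<s/20$, this requires at least $9s/20$ open unsampled singletons in $X$, while their conditional mean is at most $s/20$. The probability of this is at most $(e/9)^{9s/20}\le e^{-s/2}$. The same holds for $Y$. If both weights are at least $s/20$, we use (\ref{eq:solid}). Since $a\le\lambda$, we get
\begin{equation}\label{eq:swit}
\bP{\text{there is an $s$-witness}}\le w(B)e^{-a-\theta s/20},\qquad s\ge\lambda^2 .
\end{equation}

\subsection{From a component to a witness}

Let $F(d,s)$ be the event that, for some $T\subseteq\eta$ with $|T|\le d$, the graph $\Gamma(\eta\setminus T)$ has at least two components and the smallest has $s$ units. Put $F(d,{<}k)=\bigcup_{s<k}F(d,s)$.

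Take $k$ and $d$ as in Lemma \ref{lem:capture}, and fix $\eta\in F(d,s)\setminus F(2d,{<}k)$. Necessarily $s\ge k$. Choose a corresponding $T$ and put $\xi=\eta\setminus T$. Let $\mathcal C$ be a smallest component of $\Gamma(\xi)$, and let $\mathcal C'$ be a set of $s$ other units of $\xi$. Lemma \ref{lem:capture} applies to $\xi$ and $\mathcal C$.

With probability at least $\epsilon^d$ all of $T$ is erased. Given this, $\zeta\subseteq\xi$, and $Z$ is an $\epsilon$-random subset of $\xi$. By Lemma \ref{lem:capture} and Harris's inequality, with conditional probability at least
\[
\pi=(\epsilon/2)^{7s/k+1}
\]
the set $Z$ captures $\mathcal C$ and a prescribed member of $\mathcal C'$ is a unit of $Z$. In that case there is a witness. Comparison with (\ref{eq:wit}) gives
\begin{equation}\label{eq:step}
\bP{F(d,s)\setminus F(2d,{<}k)}\le\epsilon^{-d}(2/\epsilon)^{7s/k+1}\,w(B)e^{-a}.
\end{equation}

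Now let $k=\lambda^{r+1}$. The probability that $\mathcal C$ or $\mathcal C'$ contains more than $s/2$ sampled singletons is at most $2\cdot2^s\epsilon^{s/2}\le2e^{-s}\le\pi/2$. So an $s$-witness exists with conditional probability at least $\pi/2$. By (\ref{eq:swit}),
\begin{equation}\label{eq:last}
\bP{F(d,s)\setminus F(2d,{<}k)}\le2\epsilon^{-d}\pi^{-1}w(B)e^{-a-\theta s/20}
\le4\epsilon^{-d-1}w(B)e^{-a-\theta s/40}.
\end{equation}

\subsection{Summing over scales}

Let $J=2r+2$. For $0\le j\le J$ put $k_j=\lambda^{j/2}$ and $d_j=2^{J-j}\sqrt\lambda$, and let $k_{J+1}=\infty$. Set $F_j=F(d_j,{<}k_{j+1})$ and $F_{-1}=\emptyset$. Then $F_{j-1}=F(2d_j,{<}k_j)$ for $0\le j\le J$.

For $j<J$, sum (\ref{eq:step}) over $s<k_{j+1}$, noting that $s/k_j\le\sqrt\lambda$. For $j=J$, sum (\ref{eq:last}) over all $s$. In both cases
\[
\bP{F_j\setminus F_{j-1}}\le w(B)e^{-a+C\sqrt\lambda}.
\]
If $\Gamma(\eta)$ has at least two components, then $F_J$ occurs. Adding the $J+1$ bounds proves the proposition. \hfill$\blacksquare$

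\section{Establishing Lemma \ref{lem:capture}}\label{sec:capture}

Put $s=|\mathcal C|$. If $k=1$, take the singleton units of $\mathcal C$ and one bridge for each edge of a spanning tree of $\mathcal C$. These at most $4s$ vertices capture $\mathcal C$, which suffices.

Let $k>1$, and set $h=\lceil4\log k\rceil$ and $\rho=\epsilon/(2h+2)$. We build a capturing set $Z$ from $h+1$ independent $\rho$-random subsets of $\xi$, added in rounds $0,\dots,h$, together with $N$ vertices added by hand. A further independent $(\epsilon/2)$-random subset contains those $N$ vertices with probability $(\epsilon/2)^N$. The union of all these random subsets is dominated by an $\epsilon$-random subset. By Jensen's inequality it therefore suffices to achieve $\mathbb E[N]\le7s/k$.

We use the following observation twice. Any singleton unit lying on a bridge between units of $\mathcal C$ belongs to $\mathcal C$. So deleting vertices of such bridges never removes a unit outside $\mathcal C$.

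\emph{Round 0.} Let $\{v\}$ be a singleton unit of $\mathcal C$. Take a maximal family of bridges in $\xi$ from $v$ to other units that are disjoint apart from $v$. It has more than $d/2$ members. Otherwise, deleting its vertices other than $v$ would isolate $\{v\}$, contrary to the hypothesis. So after round $0$ one of these bridges lies in $Z\cup\{v\}$, except with probability $e^{-\rho^2d/2}$. This is at most $1/k$ for large $\lambda$. Add the exceptional vertices $v$ by hand. Their expected number is at most $s/k$, and (i) now holds.

Attach each inactive unit to an active unit as in (i). A \emph{group} is a component of $\Gamma(Z)$ inside $\mathcal C$, together with the units attached to it. The groups partition $\mathcal C$. They can only merge as $Z$ grows, because a unit that becomes active joins the component to which it was attached. Call a group \emph{small} if it has fewer than $k$ units.

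\emph{Rounds $1,\dots,h$.} Fix a small group. Every bridge in $\xi$ from this group to another group uses a vertex outside the current set $Z$. Take a maximal family of such bridges whose parts outside $Z$ are disjoint. It has more than $d/3$ members. Otherwise, deleting these parts would keep the active units of the group and cut them off from all units outside it, contrary to the hypothesis. So the group merges with another in the next round with probability at least $1-e^{-\rho^3d/3}\ge1/2$.

If there are $g$ small groups and $g'$ of them fail to merge, at most $(g+g')/2$ small groups remain. Each round thus multiplies their expected number by at most $3/4$. After round $h$ this expectation is at most $s(3/4)^h\le s/k$. There are at most $s/k$ other groups.

Finally, join the groups by hand along a spanning tree, using at most three vertices for each tree edge. Then (ii) holds, and $\mathbb E[N]\le s/k+6s/k$. \hfill$\blacksquare$

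\section{A proof of Theorem \ref{thm:keys}}\label{sec:keys}

\subsection{The one-law}

\begin{lemma}\label{lem:keys}
Give the vertices $v$ of a $\kappa$-connected graph independent uniform rings $R_v$, with $K\ge2$. Color $v$ by $\sigma_v=\sigma_v(R_v)\in\{0,1\}$, where the functions $\sigma_v$ are arbitrary. Let $E$ be the event that no secure edge has ends of different colors. If $\beta\to0$ and $\ell=\kappa\beta\to\infty$, then, uniformly in the graph and the functions,
\[
\bP{E\text{ and both colors occur}}\le e^{-(1-o(1))\ell}.
\]
\end{lemma}

Given a set $A$ of labels, condition on everything except the rings, and color a node by whether its label lies in $A$. Lemma \ref{lem:keys} gives
\begin{equation}\label{eq:phikeys}
\varphi\le n^{-3}+n^{-c+o(1)}.
\end{equation}
For $c>2$ the one-law follows from Theorem \ref{thm:main}.

\begin{IEEEproof}[Proof of Lemma \ref{lem:keys}]
Fix a small $\gamma>0$. It suffices to prove the bound $\vartheta=e^{-(1-3\gamma-o(1))\ell}$. Put $a_v=\bP{\sigma_v=1}$. Let $S_0=\{v:a_v\le\gamma\}$ and $S_1=\{v:a_v\ge1-\gamma\}$, and let $S_*$ consist of the remaining vertices. Call an edge \emph{crossing} if it is secure and its ends have different colors.

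Conditioning on an edge $uv$ being secure leaves each of its two rings uniform. So an edge between $S_0$ and $S_1$ is crossing with probability at least $(1-2\gamma)\beta$.

The disjointness matrix of $K$-sets has eigenvalues $(-1)^j\binom{P-K-j}{K-j}$, $0\le j\le K$ \cite[Sec.~9.4]{GR}. The intersection matrix therefore has nontrivial eigenvalues of modulus at most $\binom{P-K-1}{K-1}$, while its row sums are at least $K\binom{P-K}{K-1}$. Hence, given that $uv$ is secure, the correlation of $\sigma_u$ and $\sigma_v$ is at most $1/K\le1/2$. With $x=a_u(1-a_v)$ and $y=a_v(1-a_u)$, the colors then differ with probability at least $x+y-\sqrt{xy}\ge(x+y)/2$. So an edge meeting $S_*$ is crossing with probability at least $\gamma\beta/2$.

Suen's inequality \cite[Thm.~2]{Janson} states that indicators $I_e$ with a dependency graph $\sim$ all vanish with probability at most
\[
\exp\Big(-\sum_e\mathbb E[I_e]+e^{2b}\sum_{e\sim e'}\mathbb E[I_eI_{e'}]\Big),\qquad b=\max_e\sum_{e'\sim e}\mathbb E[I_{e'}].
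\]
Two edges with a common end are both secure with probability $\beta^2$. Thus, for any set of $O(\kappa)$ edges with maximum degree at most $\Delta=\lceil\beta^{-1/2}\rceil$,
\begin{equation}\label{eq:suen}
\bP E\le\exp\Big(-\sum_e\bP{e\text{ is crossing}}+o(\ell)\Big).
\end{equation}
We choose such sets greedily, calling a vertex \emph{full} once it meets $\Delta$ chosen edges. Put $k=\beta^{1/4}\kappa$. At any stage only $O(\kappa/\Delta)=o(k)$ vertices are full. Note also that $\Delta=o(\kappa)$.

\emph{Case 1: $|S_*|>k$.} Some vertex of $S_*$ is always non-full, and it has an unused edge to a non-full neighbor. So we can choose $\lceil2\kappa/\gamma\rceil$ edges meeting $S_*$, and (\ref{eq:suen}) gives the bound.

\emph{Case 2: $|S_*|\le k$ and $|S_0|,|S_1|>k$.} Choose edges between $S_0$ and $S_1$ until there are $\kappa$ of them or none can be added. In the latter event, delete $S_*$ and the full vertices. The remaining graph is $(1-o(1))\kappa$-connected and meets both $S_0$ and $S_1$. It thus has at least $(1-o(1))\kappa$ edges between these sets, and all of them were chosen. Again (\ref{eq:suen}) gives the bound.

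\emph{Case 3.} Up to exchanging the colors, the remaining case is that all but $2k$ vertices lie in $S_0$. We claim that, for every vertex $v$ and ring $R$ with $\sigma_v(R)=1$,
\begin{equation}\label{eq:rooted}
\bP{E\mid R_v=R}\le\vartheta .
\end{equation}
To see that this suffices, let $N$ count the vertices of color $1$ and put $\nu=\mathbb E[N]$. The claim gives $\mathbb E[N\mathbf 1_E]\le\nu\vartheta$. If $\nu\le8\ell$, then $\bP{E,\ N\ge1}\le8\ell\vartheta$. Otherwise $\bP E\le\bP{N<\nu/2}+2\vartheta\le e^{-\ell}+2\vartheta$ by Chernoff's bound.

To prove (\ref{eq:rooted}), take a set $U$ of $\lfloor(1-\gamma)\kappa\rfloor$ neighbors of $v$. For each $u\in U$, take a set $N_u\subseteq S_0\setminus(U\cup\{v\})$ of $h=\lceil\gamma\kappa/2\rceil$ neighbors of $u$. Let $\beta'$ be the probability that a ring meets a given $(K-1)$-set. Then $\beta/2\le\beta'\le\beta$, as $K\ge2$. Call a $(K-1)$-set $Q$ \emph{good for $u$} if
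\[
\sum_{x\in N_u}\bP{R_x\cap Q\ne\emptyset,\ \sigma_x=1}\le\beta'h/2 .
\]
The average of this sum over $Q$ is at most $\gamma\beta'h$. So all but a fraction $2\gamma$ of the sets $Q$ are good for $u$.

Reveal the rings in $U$ one at a time, stopping after $J=\lceil10/\gamma\rceil$ successes. Here $u$ is a \emph{success} if $R_u$ consists of one key of $R$ and a set $Q$ that is good for $u$, disjoint from $R$, and disjoint from the sets $Q$ of earlier successes. Each trial succeeds with conditional probability at least
\[
(1-2\gamma-J\beta)\,K\binom P{K-1}\Big/\binom PK\ \ge\ (1-2\gamma-J\beta)\beta,
\]
since $\beta\le K^2/P$. So the probability of fewer than $J$ successes is at most $e^{-(1-3\gamma-o(1))\ell}$.

Suppose there are successes $u_1,\dots,u_J$, with sets $Q_1,\dots,Q_J$. On $E$ they all have color $1$. Consequently no $x\in N_{u_i}$ has both color $0$ and a ring meeting $Q_i$. The rings of these vertices $x$ are unrevealed and independent. A ring meets two given disjoint $(K-1)$-sets with probability at most $\beta^2$, by negative association of sampling without replacement. By Bonferroni's inequality, the expected number of vertices $x$ violating the condition is at least
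\[
J\beta'h/2-J^2h\beta^2\ge\ell .
\]
So $E$ has conditional probability at most $e^{-\ell}$, and (\ref{eq:rooted}) follows.
\end{IEEEproof}

\subsection{Optimality of the constant}\label{sec:sharp}

Fix $0<c<2$ and $\gamma>0$ with $(1+\gamma)^2c<2$. Let $\kappa=2\lceil\log^2n\rceil$, $K=2$ and $P\sim4\kappa/(c\log n)$. Then $\beta\to0$ and $\kappa\beta\sim c\log n$.

Put $M=\lfloor n/\log^3n\rfloor$. Divide the positions into $2M$ equally likely classes $L_i,L_i'$, indexed by $i$ modulo $M$. Each class holds $h=n/(2M)$ nodes on average. Let $\alpha=1$ within each $L_i\cup L_i'$. Let $\alpha=(1+\gamma)\kappa/(2h^2)$ between $L_i'$ and $L_{i+1}$, and call the bipartite graph so formed a \emph{junction}. Elsewhere let $\alpha=0$.

By Chernoff's bound and greedy matching, with probability $1-o(n^{-3})$ every class has $(1+o(1))h$ nodes and every junction contains a matching of $\kappa/2$ edges. These matchings are vertex-disjoint. Deleting fewer than $\kappa$ nodes destroys at most one of them entirely, so the communication graph is $\kappa$-connected.

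The junctions are independent. Since $\kappa/h\to0$, each of them is whp a forest with at most $(1+\gamma)^2\kappa/2$ edges. The edges of a forest are secure independently. So a junction has no secure edge with probability at least
\[
(1-o(1))(1-\beta)^{(1+\gamma)^2\kappa/2}=n^{-(1+\gamma)^2c/2+o(1)} .
\]
As $M=n^{1-o(1)}$, whp at least two junctions have no secure edge, and the secure graph is disconnected. This completes the proof of Theorem \ref{thm:keys}.

By (\ref{eq:phikeys}), this example has $\varphi\le n^{-c+o(1)}$. It therefore also proves the optimality asserted after Theorem \ref{thm:main}. \hfill$\blacksquare$

\end{document}
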